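\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sg}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dt}{\partial_t}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of decay for viscous surface waves]{A short proof of decay for the linearized free surface Navier-Stokes equations with general boundary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

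\begin{document}

\begin{abstract}
We study the linearized motion of a layer of viscous incompressible fluid with a rigid bottom and a free top, where the restoring force on the top is a Fourier multiplier with symbol $\mu$. For symbols of at most cubic growth, Tice and Zbarsky proved that the energy at horizontal frequency $\xi$ decays exponentially, at a rate bounded below by a multiple of $\abs{\xi}^2\mu(\xi)/(1+\abs{\xi})^3$. We give a short proof of their theorem by testing the equations with the fluid displacement, which turns the viscous term into an exact time derivative. The proof treats periodic and infinite cross-sections together and includes the required Korn inequality. It gives explicit constants that do not depend on the dimension, and it also yields a decay rate for symbols of arbitrary growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The linearized free boundary equations}

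Let $N\ge 2$ and $\ell>0$, and let $\Sigma$ be either $\R^{N-1}$ or $\T^{N-1}=\R^{N-1}/\Z^{N-1}$. A fluid of unit density and viscosity rests in the slab $\Omega=\Sigma\times(0,\ell)$, whose points we denote by $(x,y)$. The bottom of the slab is rigid and the top is free. To first order, the perturbations $u$, $p$, $h$ of the velocity, pressure, and surface height obey
\begin{equation}\label{eq:strong}
\begin{cases}
\dt u+\nabla p=\Delta u,\quad \diverge u=0 & \text{in }\Omega\\
\dt h=u_N,\quad (pI-\sg u)e_N=(Mh)e_N & \text{on }\{y=\ell\}\\
u=0 & \text{on }\{y=0\}.
\end{cases}
\end{equation}
Here $(\sg u)_{ij}=\partial_iu_j+\partial_ju_i$, the unit vector $e_N$ points upward, and $M$ describes the restoring force. Gravity $g>0$ and surface tension $\sigma\ge0$ correspond to $M=g-\sigma\Delta$. We allow any operator of the form
\begin{equation}
\widehat{Mh}(\xi)=\mu(\xi)\hat h(\xi)\quad\text{for }\xi\in\hat\Sigma,
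\end{equation}
where $\hat\Sigma$ is $\R^{N-1}$ or $\Z^{N-1}$, respectively, and $\mu:\hat\Sigma\to(0,\infty)$ is measurable. The energy at frequency $\xi$ and the total energy are
\begin{equation}\label{eq:energy}
\E_\xi(t)=\half\int_0^\ell\abs{\hat u(\xi,y,t)}^2dy+\frac{\mu(\xi)}{2}\abs{\hat h(\xi,t)}^2
\quad\text{and}\quad
\E(t)=\int_{\hat\Sigma}\E_\xi(t)\,d\xi .
\end{equation}

\subsection{Stability and known decay rates}

The nonlinear problem with $N=3$ and $M=g-\sigma\Delta$ has a long history. Beale constructed local solutions for $\sigma=0$ in \cite{Beale1981} and small global solutions for $\sigma>0$ in \cite{Beale1984}. When $\sigma>0$, Beale-Nishida \cite{BealeNishida} obtained algebraic decay on $\R^2$, and Nishida-Teramoto-Yoshihara \cite{NTY} obtained exponential decay on $\T^2$. When $\sigma=0$, Guo-Tice obtained algebraic decay on $\R^2$ in \cite{GuoTiceInf} and almost exponential decay on $\T^2$ in \cite{GuoTicePer}.

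To explain the role of surface tension in these results, Tice-Zbarsky \cite{TZ} studied \eqref{eq:strong} for symbols such that
\begin{equation}\label{eq:growth}
\theta\le\mu(\xi)\le\theta^{-1}(1+\abs{\xi})^3
\end{equation}
for some $\theta>0$. Their main result \cite[Theorem 3.1]{TZ} provides constants $b,c>0$ for which weak solutions satisfy
\begin{equation}\label{eq:TZ}
\E_\xi(t)\le b\,\E_\xi(0)\exp\left(-c\frac{\abs{\xi}^2\mu(\xi)}{(1+\abs{\xi})^3}\,t\right)
\quad\text{for a.e. }\xi\in\hat\Sigma\setminus\{0\}.
\end{equation}
Their bounds for $\E$ follow by integrating \eqref{eq:TZ} in $\xi$ and, on the torus, adding the zero mode. For $M=g+\sigma(-\Delta)^r$ with $\sigma>0$ on the torus, they find in this way that the decay changes from almost exponential to exponential at $r=1/2$. They also construct solutions showing that the rate in \eqref{eq:TZ} is sharp under further assumptions on $\mu$. We do not revisit those constructions.

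\subsection{Main results and discussion}

The purpose of this paper is to give a simpler proof of \eqref{eq:TZ}. Set
\begin{equation}\label{eq:lambda}
k=2\pi\abs{\xi},\qquad \kappa=\max\{k,1/\ell\},\qquad
\lambda(\xi)=\min\left\{\kappa^2,\frac{k^2\mu(\xi)}{\kappa^3}\right\}.
\end{equation}
In Theorem \ref{thm:main} we show, for all $N$, $\ell$, and $\mu$, that
\begin{equation}\label{eq:main}
\E_\xi(t)\le 2^{1-\lambda(\xi)t/88}\,\E_\xi(0).
\end{equation}
Under \eqref{eq:growth} this gives \eqref{eq:TZ}, with $b=2$ and with $c$ depending only on $\theta$ and $\ell$. It also covers the symbols of faster than cubic growth that are left aside in \cite{TZ}.

The idea is as follows. Fix a time $s$, choose a solenoidal field $W$ that vanishes on the bottom and has vertical component $h(s)$ on the top, and consider the displacement
\[
X(t)=W+\int_s^tu(\tau)\,d\tau .
\]
By the kinematic condition, the vertical component of $X(t)$ on the top is $h(t)$ at all later times. Testing \eqref{eq:strong} with $X$ therefore gives the identity
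\begin{equation}\label{eq:virial}
\frac{d}{dt}\left(\re(u,X)+\frac14\norm{\sg X}^2\right)=\norm{u}^2-(Mh,h),
\end{equation}
with $L^2$ norms and inner products. This bounds the time integral of the potential energy in terms of that of the kinetic energy, which viscosity controls.

The proof in \cite{TZ} instead extends $h(t)$ into the slab by the same vertical profile at every time. The time derivative of that extension is not $u$, so the resulting identity contains a viscous error term and an error term involving the trace of $u$. These terms and the correction to the energy are absorbed by means of a small frequency-dependent weight, which must satisfy three separate conditions. Identity \eqref{eq:virial} has neither error term. As a result we need no frequency-dependent trace estimate, only one norm of the extension enters, and only one product has to be estimated. The two entries of the minimum in \eqref{eq:lambda} come directly from Korn's inequality and from the size of $W$. We prove both bounds in a few lines in Section \ref{sec:estimates}. Beyond basic facts about Sobolev spaces and the Fourier transform, we quote only the textbook product rule in Appendix \ref{app}.

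The ingredients have precedents. The closest is in the work of Kukavica-O\.za\'nski \cite[(3.3)]{KO} on a fluid coupled to a damped elastic body. Their test function is the fluid displacement since a given time plus an extension of the elastic displacement at that time. Our $X$ is its analogue for \eqref{eq:strong}, with the extension chosen solenoidal so that the pressure drops out. The use of a time primitive of the solution in decay estimates goes back at least to Morawetz \cite{Morawetz}, and the passage from an integrated energy bound to exponential decay is standard in stabilization theory \cite[Chapter 8]{Komornik}. We build $W$ from a scalar profile by the formula used in \cite{TZ}; extensions of this kind also appear in Stevenson-Tice \cite[Section 2]{StevensonTice}. Korn's inequality in a slab is well known. It is found in Beale \cite[Lemma 2.7]{Beale1981}, and Bresch-Noble \cite{BreschNoble} treat it one Fourier mode at a time by a variational method.

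\section{Preliminaries}

This section fixes the notion of solution and proves two estimates on the interval $(0,\ell)$.

\subsection{Fourier transform}

All functions may be complex valued. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the Hermitian $L^2$ inner product and norm on $\Omega$, $\Sigma$, or $(0,\ell)$, according to the domain of the arguments. Matrices carry the Frobenius norm. The dot product $a\cdot b=\sum_ja_jb_j$ is bilinear, with no conjugation.

The horizontal Fourier transform is $\hat f(\xi)=\int_\Sigma f(x)e^{-2\pi i\xi\cdot x}dx$. On $\Z^{N-1}$ we use counting measure, so ``almost every'' means ``every'' there. Write $\xi=\abs{\xi}\omega$ with $\omega\in\R^{N-1}$ a unit vector, chosen arbitrarily if $\xi=0$. With $k$ as in \eqref{eq:lambda}, the transform turns $\nabla$ and $\sg$ into
\begin{equation}
\nabla_\xi=(ik\omega,\partial_y)\quad\text{and}\quad
\sg_\xi v=\nabla_\xi v+(\nabla_\xi v)^T .
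\end{equation}
A prime denotes $\partial_y$, so that $\abs{\nabla_\xi f}^2=\abs{f'}^2+k^2\abs{f}^2$.

\subsection{Function spaces and weak solutions}\label{sec:weak}

Let
\begin{equation}
V=\{v\in H^1(\Omega;\CC^N) : \diverge v=0,\ v(\cdot,0)=0\}
\quad\text{and}\quad \D(v)=\half\norm{\sg v}^2 .
\end{equation}
Let $H$ be the closure of $V$ in $L^2$, and let $V^*$ be the antidual of $V$, with pairing $[\cdot,\cdot]$. The $L^2$ inner product gives embeddings $V\subset H\subset V^*$. As in \cite{TZ}, a weak solution of \eqref{eq:strong} is a pair $(u,h)$ such that, on every interval $(0,T)$,
\[
u\in L^2_t(V),\qquad \dt u\in L^2_t(V^*),\qquad h,Mh\in L^2_t(L^2(\Sigma)),\qquad \dt h\in L^2_t(H^{1/2}(\Sigma)),
\]
and such that for almost every $t$ we have $\dt h=u_N(\cdot,\ell)$ and
\begin{equation}\label{eq:weak}
[\dt u,v]+\half(\sg u,\sg v)+(Mh,v_N(\cdot,\ell))=0\quad\text{for all }v\in V.
\end{equation}
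Real weak solutions are included, as one sees by splitting $v$ into real and imaginary parts. Both $u$ and $h$ are continuous in time with values in $L^2$, the former by Theorem \ref{thm:product}.

Let $S\subset\hat\Sigma$ be a measurable set on which $\mu$ is bounded, and let $P_S$ be the Fourier multiplier with symbol $\mathbf 1_S$. It is symmetric in $L^2$, bounded on $V$, and commutes with derivatives, traces, and $M$. Replacing $v$ by $P_Sv$ in \eqref{eq:weak} shows that $(P_Su,P_Sh)$ is again a weak solution. Its total energy is $\int_S\E_\xi\,d\xi$. We say that $f$ has \emph{frequencies in $S$} if $P_Sf=f$.

For a solution with frequencies in $S$, we take $v=u$ in \eqref{eq:weak} and apply Theorem \ref{thm:product}. Since $\E=\half\norm{u}^2+\half(Mh,h)$ and $M$ is bounded and symmetric on the range of $P_S$, the energy is locally absolutely continuous and
\begin{equation}\label{eq:ed}
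\frac{d}{dt}\E=-\D(u).
\end{equation}
For a general weak solution, we integrate \eqref{eq:ed} for $(P_Su,P_Sh)$ and let $S$ vary. This shows that for each $t$,
\begin{equation}\label{eq:edxi}
\E_\xi(t)=\E_\xi(0)-\half\int_0^t\norm{\sg_\xi\hat u(\xi,\cdot,\tau)}^2d\tau\quad\text{for a.e. }\xi .
\end{equation}
When $\Sigma=\R^{N-1}$, formula \eqref{eq:energy} determines $\E_\xi(t)$ only outside a null set that depends on $t$. We always use the representative given by the right side of \eqref{eq:edxi}, which is continuous in $t$ for almost every $\xi$.

\subsection{Two estimates at a fixed frequency}\label{sec:estimates}

We begin with Korn's inequality.

\begin{lem}\label{lem:korn}
If $\xi\in\R^{N-1}$, $v\in H^1((0,\ell);\CC^N)$, and $v(0)=0$, then
\begin{equation}
\kappa^2\norm{v}^2\le\norm{\nabla_\xi v}^2\le 6\norm{\sg_\xi v}^2 .
\end{equation}
\end{lem}
\begin{proof}
The first inequality holds because $\norm{v}\le\ell\norm{v'}$. For the second, put $\nu=(-i\omega,1)$ and $L=\nu\cdot\nabla_\xi=\partial_y+k$. Every scalar or vector function $f\in H^1$ with $f(0)=0$ satisfies
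\begin{equation}\label{eq:L}
\norm{Lf}^2=\norm{f'}^2+k^2\norm{f}^2+k\abs{f(\ell)}^2\ge\norm{\nabla_\xi f}^2 .
\end{equation}
The definition of $\sg_\xi$ gives
\[
Lv=(\sg_\xi v)\nu-\nabla_\xi(\nu\cdot v)\quad\text{and}\quad L(\nu\cdot v)=\half\,\nu\cdot(\sg_\xi v)\nu .
\]
We apply \eqref{eq:L} first to $v$ and then to $\nu\cdot v$. Since $\abs{\nu}^2=2$, we obtain
\[
\norm{\nabla_\xi v}\le\norm{Lv}\le\sqrt2\,\norm{\sg_\xi v}+\norm{L(\nu\cdot v)}\le(\sqrt2+1)\norm{\sg_\xi v},
\]
and $(\sqrt2+1)^2<6$.
\end{proof}

Next we construct a solenoidal field with unit vertical component on the top.

\begin{lem}\label{lem:lift}
For $\xi\neq0$ let $\phi(y)=\big(\max\{0,1-\kappa(\ell-y)\}\big)^2$ and $w_\xi=(ik^{-1}\phi'\omega,\phi)$. Then $w_\xi\in H^1((0,\ell);\CC^N)$ and
\begin{equation}
\nabla_\xi\cdot w_\xi=0,\qquad w_\xi(0)=0,\qquad (w_\xi)_N(\ell)=1,\qquad
\norm{\nabla_\xi w_\xi}^2\le 13\frac{\kappa^3}{k^2}.
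\end{equation}
\end{lem}
\begin{proof}
The function $\phi'$ is Lipschitz, $\phi(\ell)=1$, and $\phi(0)=\phi'(0)=0$ because $\kappa\ell\ge1$. Also $\nabla_\xi\cdot w_\xi=-\phi'+\phi'=0$. From $\abs{\phi}\le1$, $\abs{\phi'}\le2\kappa$, $\abs{\phi''}\le2\kappa^2$, and $k\le\kappa$ we get
\[
\abs{\nabla_\xi w_\xi}^2=k^2\abs{\phi}^2+2\abs{\phi'}^2+k^{-2}\abs{\phi''}^2\le13\kappa^4/k^2 .
\]
The last claim follows, since $w_\xi$ is supported in an interval of length $1/\kappa$.
\end{proof}

\begin{remark}
The no-slip condition on $w_\xi$ requires $\phi'(0)=0$. The profile $\sinh(\abs{\xi}y)/\sinh(\abs{\xi}\ell)$ in the arXiv version of \cite{TZ} lacks this property. The argument there is repaired by substituting the profile above.
\end{remark}

\section{Decay analysis}

We first estimate the total energy of a solution whose frequencies satisfy $\lambda\ge\rho$. The estimate for individual modes then follows by varying the set of frequencies.

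\subsection{Decay on a set of frequencies}

\begin{thm}\label{thm:set}
Let $\rho>0$, and let $S\subset\{\xi\in\hat\Sigma:\lambda(\xi)\ge\rho\}$ be a measurable set on which $\mu$ is bounded. Every weak solution with frequencies in $S$ satisfies
\begin{equation}
\E(t)\le2^{1-\rho t/88}\,\E(0)\quad\text{for all }t\ge0 .
\end{equation}
\end{thm}
\begin{proof}
Put $\gamma=12/\rho$. Since $\kappa^2\ge\rho$ on $S$, Lemma \ref{lem:korn} and Plancherel's theorem give
\begin{equation}\label{eq:coercive}
\norm{v}^2\le\gamma\D(v)\quad\text{for all }v\in V\text{ with frequencies in }S.
\end{equation}
Fix $s\ge0$. Note that $0\notin S$, and define $W$ by $\hat W(\xi,y)=\hat h(\xi,s)w_\xi(y)$ on $S$ and $\hat W=0$ elsewhere. Since $\kappa^3/k^2\le\mu/\rho$ on $S$, Lemma \ref{lem:lift} gives
\begin{equation}\label{eq:W}
\D(W)\le2\norm{\nabla W}^2\le\frac{26}{\rho}\int_S\mu(\xi)\abs{\hat h(\xi,s)}^2d\xi\le\frac{52}{\rho}\E(s).
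\end{equation}
In particular $\norm{W}\le\ell\norm{\nabla W}<\infty$, and the same lemma shows that $W\in V$ and $W_N(\cdot,\ell)=h(s)$.

For $t\ge s$ let $X(t)=W+\int_s^tu(\tau)\,d\tau$. This field belongs to $V$ and has frequencies in $S$. Moreover $\dt X=u$, and $X_N(\cdot,\ell,t)=h(t)$ because $\dt h=u_N(\cdot,\ell)$. Theorem \ref{thm:product} and \eqref{eq:weak} with $v=X(t)$ yield
\[
\frac{d}{dt}\re(u,X)=\norm{u}^2-\half\re(\sg u,\sg X)-(Mh,h).
\]
Since $\half\re(\sg u,\sg X)=\half\frac{d}{dt}\D(X)$, this is \eqref{eq:virial}. Now set
\begin{equation}
F=2\gamma\E+\re(u,X)+\half\D(X).
\end{equation}
This function is locally absolutely continuous on $[s,\infty)$. By \eqref{eq:ed}, \eqref{eq:virial}, and \eqref{eq:coercive},
\begin{equation}\label{eq:F}
\frac{dF}{dt}=-2\gamma\D(u)+\norm{u}^2-(Mh,h)\le-2\E .
\end{equation}
Applying \eqref{eq:coercive} to $X$, we also have
\[
\abs{(u,X)}\le\frac\gamma2\norm{u}^2+\frac1{2\gamma}\norm{X}^2\le\gamma\E+\half\D(X).
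\]
Hence $F\ge0$, and \eqref{eq:W} gives $F(s)\le3\gamma\E(s)+\D(W)\le T\E(s)$ with $T=88/\rho$. The energy is nonincreasing, so integrating \eqref{eq:F} shows that
\begin{equation}
2T\E(s+T)\le2\int_s^{s+T}\E(t)\,dt\le F(s)\le T\E(s).
\end{equation}
Thus $\E(s+T)\le\half\E(s)$ for every $s\ge0$, and therefore $\E(t)\le2^{-\lfloor t/T\rfloor}\E(0)\le2^{1-t/T}\E(0)$.
\end{proof}

\subsection{Decay of individual modes}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Sigma$ be $\R^{N-1}$ or $\T^{N-1}$, let $\mu:\hat\Sigma\to(0,\infty)$ be measurable, and let $(u,h)$ be a weak solution of \eqref{eq:strong}. Then \eqref{eq:main} holds for almost every $\xi\in\hat\Sigma\setminus\{0\}$ and all $t\ge0$. If $\mu$ satisfies \eqref{eq:growth}, then for the same $\xi$ and $t$,
\begin{equation}\label{eq:final}
\E_\xi(t)\le2\,\E_\xi(0)\exp\left(-c\frac{\abs{\xi}^2\mu(\xi)}{(1+\abs{\xi})^3}\,t\right),
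\quad\text{where } c=\frac{\pi^2\log2}{22}\min\{\theta,\ell^3,(2\pi)^{-3}\}.
\end{equation}
\end{thm}
\begin{proof}
Fix $\rho>0$, $t\ge0$, and a positive integer $n$. Let $S$ be the set of $\xi$ at which
\[
\lambda(\xi)\ge\rho,\qquad\mu(\xi)\le n,\qquad\text{and}\qquad\E_\xi(t)>2^{1-\rho t/88}\E_\xi(0).
\]
Theorem \ref{thm:set}, applied to $(P_Su,P_Sh)$, gives
\[
\int_S\E_\xi(t)\,d\xi\le2^{1-\rho t/88}\int_S\E_\xi(0)\,d\xi<\infty,
\]
so $S$ has measure zero. Discard these sets for all $n$ and all rational $\rho$ and $t$. At each remaining $\xi\ne0$, letting $\rho$ increase to $\lambda(\xi)$ proves \eqref{eq:main} for rational $t$. Continuity in $t$ extends it to all $t\ge0$.

Finally, suppose that \eqref{eq:growth} holds. The upper bound on $\mu$ and the inequalities $k\le\kappa\le\max\{2\pi,1/\ell\}(1+\abs{\xi})$ give
\[
\kappa^2\ge\theta\frac{k^2\mu(\xi)}{(1+\abs{\xi})^3}
\quad\text{and}\quad
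\frac{k^2\mu(\xi)}{\kappa^3}\ge\min\{\ell^3,(2\pi)^{-3}\}\frac{k^2\mu(\xi)}{(1+\abs{\xi})^3}.
\]
Inserting these bounds and $k^2=4\pi^2\abs{\xi}^2$ into \eqref{eq:main} proves \eqref{eq:final}.
\end{proof}

\begin{remark}
On the torus, \cite{TZ} normalizes $h$ to have mean zero, so that $\E_0=\half\norm{\hat u(0,\cdot,t)}^2$. Then \eqref{eq:edxi} and Lemma \ref{lem:korn} with $\xi=0$ give $\E_0(t)\le e^{-t/(6\ell^2)}\E_0(0)$. This recovers \cite[Theorem 3.3]{TZ}, the only other decay estimate used for the bounds on the total energy in \cite[Sections 4 and 5]{TZ}.
\end{remark}

\appendix

\section{A standard analytic fact}\label{app}

We used the following form of the Lions-Magenes lemma.

\begin{thm}\label{thm:product}
Let $V\subset H$ be separable Hilbert spaces with dense and continuous inclusion, and embed $H$ in $V^*$ by its inner product. Let $I$ be a compact interval, and suppose that $f,g\in L^2(I;V)$ and $\dt f,\dt g\in L^2(I;V^*)$. Then $f$ and $g$ have representatives in $C(I;H)$, the function $\re(f,g)_H$ is absolutely continuous, and
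\begin{equation}
\frac{d}{dt}\re(f,g)_H=\re[\dt f,g]+\re[\dt g,f]\quad\text{a.e. in }I.
\end{equation}
\end{thm}
\begin{proof}
For $f=g$ this is \cite[Chapter III, Lemma 1.2]{Temam}, applied to the underlying real Hilbert spaces. Polarization gives the general case.
\end{proof}

\end{document}
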